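\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathcal F}
\newcommand{\Cv}{\mathcal C}
\newcommand{\Kl}{\mathcal K}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Spectral Erd\H{o}s Matching Theorem for Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can the adjacency-tensor spectral radius of a $k$-uniform hypergraph on $n$ vertices be if it has no $s+1$ disjoint edges? The answer was known for $k=2$, for $s=1$, and for $n$ large in terms of both $k$ and $s$. We determine it, with all extremal hypergraphs, for every $s$, provided that $k$ exceeds an absolute constant and $n\ge n_0(k)$. The maximum is attained only by a clique or by the family of all sets meeting a fixed $s$-set, and the asymptotic transition between them has a closed form. For every $k\ge3$ we obtain the same conclusion outside the window $(k+2/5)s<n<(k+8/5)s$. The main tool is a dichotomy for the sum $S$ of $k$ independent copies of a nonnegative variable of mean $\mu$: for large $k$, either $\P(S\ge1)\le1-(1-\mu)^k$ or $\E[S;S\ge1]\le(k\mu)^k$. For large $k$, this strengthens the tail inequality that underlies the Erd\H{o}s Matching Conjecture.
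\end{abstract}

\section{Introduction}

Let $\F\subseteq\binom{[n]}k$ be a family of $k$-subsets of $[n]=\{1,\dots,n\}$. Its \emph{matching number} $\nu(\F)$ is the largest number of pairwise disjoint members. For $n\ge k(s+1)$ there are two natural families with matching number $s$, the \emph{cover} and the \emph{clique}:
\[
 \Cv=\Bigl\{F\in\binom{[n]}k:F\cap[s]\ne\emptyset\Bigr\},
 \qquad
 \Kl=\binom{[k(s+1)-1]}k .
\]
Erd\H{o}s~\cite{Erdos} conjectured that $\nu(\F)\le s$ implies $|\F|\le\max\{|\Cv|,|\Kl|\}$. The case $s=1$ is the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}. After many partial results, among them~\cite{LM,Frankl17,FK,CLiuZ}, Chi, Sun and Wang~\cite{CSW} proved the conjecture for each $k$ and all sufficiently large $s$.

We study the same question for the spectral radius of the adjacency tensor~\cite{CD}. With $x_F=\prod_{i\in F}x_i$, this is
\[
 \rho(\F)=\max\Bigl\{P_\F(x):x\ge0,\ \sum_ix_i^k=1\Bigr\},
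 \qquad P_\F(x)=k\sum_{F\in\F}x_F .
\]
A vector attaining the maximum is a \emph{Perron vector}. We call $\F$ \emph{spectrally extremal} if it maximizes $\rho$ subject to $\nu(\F)\le s$.

Feng, Yu and Zhang~\cite{FYZ} solved the problem for graphs, where the clique gives way to the cover at $n=3s+2$. For $s=1$, Keevash, Lenz and Mubayi~\cite{KLM} treated large $n$. Cao, Lu and Zhang~\cite{CLuZ} completed that case: the clique is extremal for $n=2k$ and the star for $n>2k$. For general $k$ and $s$, Kang, Lu, Yuan and Zhou~\cite{KLYZ} showed that the cover is extremal when $n$ is sufficiently large in terms of $k$ and $s$. Xu and Fan~\cite{XF} proved stability in that regime.

Our first theorem places no restriction on $s$, so it includes the transition between the two families.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, $n\ge n_0(k)$ and $1\le s\le n/k-1$. Every $\F\subseteq\binom{[n]}k$ with $\nu(\F)\le s$ satisfies
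\[
 \rho(\F)\le\max\{\rho(\Cv),\rho(\Kl)\},
\]
and equality is possible only if $\F$ is isomorphic to $\Cv$ or $\Kl$.
\end{theorem}

The transition can be located explicitly. Put
\[
 \gamma_k=1+(k-1)\Bigl(1-\bigl(1-\tfrac1k\bigr)^{k-1}\Bigr)^{-1/(k-1)} .
\]

\begin{corollary}\label{cor:threshold}
Let $k\ge k_0$ and $\eps>0$, and let $n\ge k(s+1)$ be sufficiently large in terms of $k$ and $\eps$. Up to isomorphism, the unique spectrally extremal family is $\Cv$ if $n\ge(\gamma_k+\eps)s$, and $\Kl$ if $n\le(\gamma_k-\eps)s$.
\end{corollary}

The two radii cross at $n\sim\gamma_ks$ for every $k$. For instance $\gamma_2=3$ and $\gamma_3=1+6/\sqrt5\approx3.683$, while for $k=3$ the two cardinalities cross at $n\approx3.486s$.

Our proof gives no useful value of $k_0$. For the remaining uniformities we settle all but a short interval of ratios $n/s$.

\begin{theorem}\label{thm:allk}
Let $k\ge3$, $n\ge n_0(k)$ and $1\le s\le n/k-1$. Up to isomorphism, the unique spectrally extremal family is $\Cv$ if $n\ge(k+\frac85)s$, and $\Kl$ if $n\le(k+\frac25)s$.
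\end{theorem}

Fractional covers translate matching problems into tail bounds~\cite{AFHRRS}. Let $S_k$ be the sum of $k$ independent copies of $X\ge0$, where $\mu=\E X\le1/k$. The asymptotic counting problem corresponds to the inequality
\begin{equation}\label{eq:LMS}
 \P(S_k\ge1)\le\max\{1-(1-\mu)^k,\ (k\mu)^k\},
\end{equation}
which was conjectured in~\cite{LMS} and proved in~\cite{CSW}. This is not enough for the spectral problem, in which vertices are sampled in proportion to their Perron weights. At the spectral transition the cover itself then has $\mu=1/k$, and \eqref{eq:LMS} is vacuous. We need a stronger statement, in which the clique term bounds a truncated first moment.

\begin{theorem}\label{thm:dichotomy}
Let $k\ge k_0$, and let $X\ge0$ be a bounded random variable with mean $\mu>0$. At least one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.4em]
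 \item $\P(S_k\ge1)\le1-(1-\mu)^k$;
 \item $\E[S_k;S_k\ge1]<(k\mu)^k$;
 \item $X\in\{0,1/k\}$ almost surely, so that $\E[S_k;S_k\ge1]=(k\mu)^k$.
\end{enumerate}
\end{theorem}

This implies \eqref{eq:LMS} for $k\ge k_0$. Our starting point is Ling's proof of Samuels' conjecture~\cite{Ling} and its refinement by Han and Nie~\cite{HanNie}. They bound a lower tail in terms of the expected gap between the sum and the threshold on that tail. Their bound is sharp for independent summands, but too weak here.

We improve it for identically distributed summands by comparing two operations. \emph{Thinning} moves a little mass of the common law to zero, and \emph{deletion} removes one summand. A worst counterexample is stationary under thinning. The resulting equation forces deletion to produce a counterexample with fewer summands.

Section~\ref{sec:gap} carries out this argument, and Section~\ref{sec:dichotomy} deduces Theorem~\ref{thm:dichotomy}. In Section~\ref{sec:spectral} we return to hypergraphs and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold}. Theorem~\ref{thm:allk} is proved in Section~\ref{sec:allk}, which is the only place where~\cite{CSW} is used. Section~\ref{sec:conj} records what remains open.

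\section{Conditional gaps, thinning and deletion}\label{sec:gap}

Let $X\ge0$ be bounded with mean $\mu$. Let $X_1,X_2,\dots$ be independent copies of $X$, and put $S_j=X_1+\dots+X_j$. For a threshold $\theta>0$ define
\begin{equation}\label{eq:notation}
 Q=\P(S_k<\theta),\qquad y=\E[X_1\mid S_k<\theta],\qquad R=\theta-ky,\qquad a=\mu-y,
\end{equation}
always assuming $Q>0$. Thus $R=\E[\theta-S_k\mid S_k<\theta]$ is the \emph{conditional gap}. From $k\mu\ge Q(\theta-R)+(1-Q)\theta$ we get
\begin{equation}\label{eq:markov}
 0\le1-Q\le ka/R .
\end{equation}
We write $u_+=\max\{u,0\}$. The aim of this section is the following inequality.

\begin{proposition}\label{prop:gap}
Let $\eps>0$ be smaller than a suitable absolute constant, and put $C=\eps^{-2}$. Then for all $k\ge1$, $\theta$ and $X$,
\begin{equation}\label{eq:gap}
 (1-Q^{1/k})(R-\kappa y)\le a,
 \qquad\text{where}\quad
 \kappa=\eps+\frac{\mu+Ca}R+\frac{C^2}k .
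\end{equation}
\end{proposition}

Replacing $X$ by $\min\{X,\theta\}$ preserves $Q,y,R$ and does not increase $a$ or $\kappa$. It therefore preserves a failure of \eqref{eq:gap}. Next, round $X$ up to a multiple of $\theta/N$. As $N\to\infty$, all quantities in \eqref{eq:notation} converge to those of $X$. After rescaling, it suffices to treat integer $\theta$ and laws on $\{0,1,\dots,\theta\}$.

\subsection{Cap moves}

The next lemma is the key estimate of Ling~\cite{Ling}. We include a proof using the cap moves of Han and Nie~\cite{HanNie}.

\begin{lemma}\label{lem:ling}
Let $S$ be a sum of independent, finitely valued variables $Z_i\ge0$ with means at most $\mu$. Suppose that $Q=\P(S<\theta)>0$ and $R=\E[\theta-S\mid S<\theta]>\mu>0$. Put $L=\E S-\theta+R\ge0$. Then $Q\ge(1-\mu/R)^{L/\mu}$.
\end{lemma}

\begin{proof}
We use induction on the total size of the supports. If all $Z_i$ are constant, then $Q=1$. Otherwise let $f(u)=(u-\theta+R)\mathbf1_{u<\theta}$. Then $\E f(S)=0$ and $\operatorname{Cov}(S,f(S))=\E f(S)^2\ge0$. So some nonconstant summand $Z$ satisfies $\E[Z\phi(Z)]\ge0$, where $\phi(c)=\E f(S-Z+c)$.

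Let $c_1<\dots<c_\ell$ be the values of $Z$. We claim that $\E\phi(\min\{Z,c_j\})\le0$ for some $j<\ell$. Put $T_0=0$ and $T_j=\E[\phi(Z);Z\le c_j]$. Then $T_j$ is a convex combination of $T_{j-1}$ and $\E\phi(\min\{Z,c_j\})$, with positive weight on the latter. If the claim failed, we would have $T_j>0$ for $1\le j<\ell$. As $T_\ell=0$, this would give $\E[Z\phi(Z)]=-\sum_{j<\ell}(c_{j+1}-c_j)T_j<0$.

For such a $j$ put $U=(Z-c_j)_+$ and $S'=S-U$, with parameters $Q',R',L'$. The claim says that $R'\ge R$. Hence $\Delta:=L-L'=\E U+R-R'\le\mu$. Let $h=1-Q/Q'$. Chebyshev's association inequality gives $\E[U\mid S'<\theta]\le\E U$, so
\[
 \theta-R'+\E U\ge\E[S\mid S'<\theta]\ge\theta-R+hR .
\]
Thus $hR\le\Delta\le\mu$, and $1-h\ge1-\Delta/R\ge(1-\mu/R)^{\Delta/\mu}$. Multiply this by the inductive bound $Q'\ge(1-\mu/R')^{L'/\mu}\ge(1-\mu/R)^{L'/\mu}$.
\end{proof}

This confines any counterexample to a compact region.

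\begin{lemma}\label{lem:apriori}
If \eqref{eq:gap} fails for a finitely valued $X$, then $\kappa<3/4$, $2\kappa\le1+\mu/R$ and $Q>4^{-k}$.
\end{lemma}

\begin{proof}
Failure forces $Q<1$, so $a>0$. Put $\xi=\mu/R<\kappa$. If $\xi\ge1$, then $R-\kappa y\le a$ and \eqref{eq:gap} holds. Hence $\xi<1$.

The function $\psi(u)=u\xi/(1-(1-\xi)^u)$ is convex, because $v/(1-e^{-v})$ is convex. Moreover $\psi(1)=1$ and $\psi'(1)=\xi\kappa_0(\xi)$, where
\[
 \kappa_0(\xi)=\frac{\xi+(1-\xi)\log(1-\xi)}{\xi^2}=\sum_{j\ge1}\frac{\xi^{j-1}}{j(j+1)} .
\]
The tangent at $1$ gives $R\psi(a/\mu)\ge R-\kappa_0(\xi)y$. Lemma~\ref{lem:ling} gives $(1-Q^{1/k})R\psi(a/\mu)\le a$. So failure of \eqref{eq:gap} implies $\xi<\kappa<\kappa_0(\xi)$.

Now $\kappa_0$ is increasing and convex, with $\kappa_0(0)=\frac12$, $\kappa_0(\frac34)<0.72$ and $\kappa_0(1)=1$. Therefore $\xi<\frac34$, $\kappa<\frac34$ and $2\kappa\le1+\xi$. Finally, Lemma~\ref{lem:ling} gives $Q\ge(1-\xi)^k>4^{-k}$.
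\end{proof}

\subsection{Stationarity under thinning}

Suppose that Proposition~\ref{prop:gap} fails for a sequence $\eps\to0$. In the rest of this section, asymptotic notation refers to that sequence. For each $\eps$, choose the least $k$, and then the least integer $\theta$, for which a counterexample on $\{0,\dots,\theta\}$ exists. Write
\[
 b=\kappa y,\qquad g=R-b,\qquad p=a/g .
\]
The laws with $Q\ge4^{-k}$ and $\kappa\le3/4$ form a compact set. On this set $0\le p<1$, and \eqref{eq:gap} is equivalent to $Q\ge(1-p)^k$. Fix a law in the set that minimizes $Q/(1-p)^k$. It is a counterexample, so both constraints are strict by Lemma~\ref{lem:apriori}.

This law has an atom at $0$. Otherwise, replacing $(X,\theta)$ by $(X-1,\theta-k)$ would preserve $Q,R,a$ and decrease $b$. After truncation we would have a counterexample with a smaller threshold.

Now rescale so that $R=1$ and $\theta=1+ky$. Primes will denote the quantities belonging to the same $X$ and $\theta$, with $k-1$ summands. Put
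\begin{gather*}
 h=1-Q/Q',\qquad t=h-p,\qquad r=R'-1,\qquad w=y-r,\\
 m=y-b,\qquad z=\mu+Ca,\qquad \beta=\eps+C^2/k,\qquad K=p(k+\theta z+\beta).
\end{gather*}
Since $y\le\mu<\kappa=z+\beta<3/4$, we have
\begin{equation}\label{eq:sizes}
 k>C^2,\qquad y^2\le b\le\tfrac34y,\qquad 0\le m\le y(1-y),\qquad a\le p=O(1/C).
\end{equation}

\begin{lemma}\label{lem:relations}
We have $p<h\le a+w$ and $w\le h(1+y)$. In particular, $0<t\le w$. Moreover, $K\ge kp\ge\max\{h,2b\}$.
\end{lemma}

\begin{proof}
The Loomis--Whitney inequality for product measures~\cite{Finner} gives $Q^{k-1}\le(Q')^k$. Hence $1-h\le Q^{1/k}<1-p$. Next,
\[
 \theta-R'+\mu=\E[S_k\mid S_{k-1}<\theta]\ge\theta-1+h,
\]
so $h\le\mu-r=a+w$. Also $Q'R'\ge\E[\theta-S_{k-1};S_k<\theta]=Q(1+y)$, which rearranges to $w\le h(1+y)$.

By \eqref{eq:markov}, $h\le1-Q\le kp$. The same inequality gives
\[
 1-kp(1-b)\le Q<(1-p)^k\le1-kp+(kp)^2/2,
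\]
and so $kp>2b$.
\end{proof}

If $\pi$ is the law of $X$, consider the laws $(1-u/k)\pi+(u/k)\delta_0$. Because of the atom at $0$, these are admissible for small $u$ of either sign. Let $\partial$ denote $1-h$ times the derivative at $u=0$. For any function $f$, the derivative of $\E f(S_k)$ is $\E f(S_{k-1})-\E f(S_k)$. Applying this to $Q$ and $QR$, we find
\[
 \partial\log Q=h,\quad \partial R=r,\quad k\,\partial y=-r,\quad
 k\,\partial\mu=-(1-h)\mu,\quad k\,\partial a=-(a+w-h\mu).
\]
Since $kb=(\theta/R-1)z+k\beta y$, it follows that
\[
 -k\,\partial b=(\theta z+\beta)r+yB,\qquad B:=(1-h)\mu+C(a+w-h\mu).
\]
Note that $0\le B\le z+Cw$. The function $\log Q-k\log(1-p)$ is stationary at $u=0$, so $h(g-a)=-k\,\partial a+kp\,\partial g$. In other words,
\begin{equation}\label{eq:stationary}
 h(1+m)=a+w+kp(r-\partial b)=a+w+Kr+pyB .
\end{equation}

Combine this with Lemma~\ref{lem:relations}. If $r<0$, then $\mu\le a+w\le3h$, and so $B=O(Ch)$. We obtain
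\begin{equation}\label{eq:rbound}
 Kr\le mh\quad\text{if }r\ge0,
 \qquad
 K|r|\le bh+p+O(Cph)\quad\text{if }r<0 .
\end{equation}
In both cases $K|r|=O(h)$. Dividing the second bound by $K\ge\max\{2b,kp\}$ shows that $R'\ge\frac12-o(1)$.

\subsection{The deletion step}

Put $N=(k-1)(pg'-a')$. We first reduce the problem to a lower bound on $N$, and then estimate $N$ from \eqref{eq:stationary}.

\begin{lemma}\label{lem:target}
Inequality \eqref{eq:gap} fails for $k-1$ summands if
\begin{equation}\label{eq:target}
 N-tg'>\frac{k}{2(k-1)}\cdot\frac{t^2(g')_+}{1-h}.
\end{equation}
\end{lemma}

\begin{proof}
We have $tg'<N\le(k-1)pg'$ and $t\le(k-1)p$, so $g'>0$. Put $c=k/(2k-2)$ and $v=t/(1-p)$. Then $Q'=Q/(1-h)<(1-p)^{k-1}/(1-v)$. In the power series of $(k-1)\bigl((1-v)^{-1/(k-1)}-1\bigr)$, the coefficient of $v$ is $1$ and all later coefficients are at most $c$. Hence
\[
 (k-1)\bigl((Q')^{1/(k-1)}-1+p\bigr)<(1-p)\Bigl(v+\frac{cv^2}{1-v}\Bigr)=t+\frac{ct^2}{1-h}.
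\]
Multiplying by $g'$ and using \eqref{eq:target} gives $\bigl(1-(Q')^{1/(k-1)}\bigr)g'>a'$.
\end{proof}

\begin{lemma}\label{lem:balance}
We have $g'\le1+r-b+br_++o(1)$ and
\begin{equation}\label{eq:balance}
 N-tg'\ge hw-tbr_+-p(2b-\eps y)-\frac{p\theta zr^2}{R'}-O(hw/C).
\end{equation}
\end{lemma}

\begin{proof}
By definition,
\[
 y'=y+\frac w{k-1},\quad a'=a-\frac w{k-1},\quad
 z'=z-\frac{Cw}{k-1},\quad \beta'=\beta+\frac{C^2}{k(k-1)},
\]
and $b'=y'(z'/R'+\beta')$. Since $y'\ge y$ and $1/R'\ge1-r_+$,
\begin{equation}\label{eq:bprime}
 b'-b\ge-br_+-\frac{Cw}{k-1}.
\end{equation}
This gives the bound on $g'=1+r-b'$.

Let $E=(k-1)b'-kb-k\,\partial b$. In the identity $N=(k-1)pg'-kpg+a+w$, substitute for $a+w$ from \eqref{eq:stationary}. The result is $N=h(1+m)-pR'-pE$. Therefore
\begin{equation}\label{eq:identity}
 N-tg'=hw+t(b'-b)-p(b+E).
\end{equation}
Using $(k-1)y'=\theta-R'$ and $ky=\theta-1$, and then $B\le z+Cw$, we compute
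\[
 E=\frac{\theta zr^2}{R'}+\frac{C^2y'}k+yB-\frac{Cwy'}{R'}
 \le\frac{\theta zr^2}{R'}+b-\eps y+\frac w{k-1}+Cwr_+ .
\]
By \eqref{eq:rbound}, $pCwr_+\le(C/k)Kr_+w\le hw/C$. The terms $pw/(k-1)$ and $tCw/(k-1)$ are also $O(hw/C)$. Now \eqref{eq:bprime} and \eqref{eq:identity} give \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We verify \eqref{eq:target} along a subsequence, which contradicts the minimality of $k$. We may assume that $h=O(p)$ or $p=o(h)$.

\smallskip\noindent\emph{Case 1: $h=O(p)$.}
Here $h$ and $w$ are $O(1/C)$. If $r\ge0$, then $r\le yh/(kp)=O(y/k)$ by \eqref{eq:rbound}. If $r<0$, then $w=y+|r|$. In either case
\[
 y\le(1+O(1/k))w,\qquad |r|=O(w),\qquad \mu=O(1/C).
\]
By Lemma~\ref{lem:apriori},
\[
 2b-\eps y\le(1+\mu-\eps)y\le\bigl(1-\eps+O(1/C)\bigr)w .
\]
Also $p\theta r^2\le pr^2+y|r|\cdot K|r|=O(hw^2)=O(pw/C)$. Since $h=t+p$ and $1/C=\eps^2$, inequality \eqref{eq:balance} becomes
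\[
 N-tg'\ge(1-o(1))\,tw+\bigl(\eps-O(\eps^2)\bigr)pw .
\]
The right side of \eqref{eq:target} is at most $(\frac12+o(1))tw$, so \eqref{eq:target} holds.

\smallskip\noindent\emph{Case 2: $p=o(h)$.}
Now $h\le(1+o(1))w$. We also have $b=O(w)$. Indeed, if $r\le y/2$ then $b\le y\le2w$, and otherwise $2b\le K\le mh/r\le2h$. Next,
\[
 p\theta zr^2\le pzr^2+Kbr^2,\qquad z|r|\le\max\{b,w\},\qquad |r|<1 .
\]
Hence \eqref{eq:balance} gives $N-tg'\ge(1-o(1))h^2-hbr_+-Kbr^2/R'$. As $b\le K/2$, it is enough to show that
\[
 T:=\frac{(g')_+}{2(1-h)}+\frac{Kr_+}{2h}+\frac{(Kr)^2}{2R'h^2}
\]
satisfies $\limsup T<1$.

Suppose first that $r\ge0$ or $r=o(1)$. Then $1-h\ge1-y+r-o(1)\ge\frac14-o(1)$. Lemma~\ref{lem:balance} and $y^2\le b\le y$ give $g'\le(1+y)(1-y+r)+o(1)$. So the first term of $T$ is at most $(1+y)/2+o(1)$. If $r\ge0$, then \eqref{eq:sizes} and \eqref{eq:rbound} yield
\[
 T\le\frac{1+y+m+m^2}2+o(1)\le1-\frac{(1-y)^2(1-y^2)}2+o(1),
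\]
which suffices because $y<3/4$. If $r<0$ and $K\to\infty$, then $r=o(h)$, so $Kbr^2=o(h^2)$. In this situation the last term of $T$ can be omitted, and what remains is at most $\frac78+o(1)$.

Finally, suppose that $r<0$ and $K=O(1)$. Then $Cp\le CK/k=o(1)$, so $K|r|\le(b+o(1))h$ by \eqref{eq:rbound}. Equation \eqref{eq:stationary} reads
\[
 h(1+m)=y+(1-K)|r|+o(1).
\]
As $K\ge h$, this implies $h\le\frac34+(1-h)+o(1)$, that is, $1-h\ge\frac18-o(1)$. It also implies
\[
 (1-h)(1+m)\ge1+r-b-o(1)\ge g'-o(1).
\]
Using $R'\ge\frac12-o(1)$, $m\le\frac14$ and $b\le\frac9{16}$, we conclude that
\[
 T\le\frac{1+m}2+b^2+o(1)\le\frac{241}{256}+o(1).\qedhere
\]
\end{proof}

\section{The tail dichotomy}\label{sec:dichotomy}

In this section $\theta=1$, and we consider sequences of laws with $k\to\infty$, $0<k\mu\le1$ and $Q>0$. We write
\[
 \mu=\frac1{k+\delta},\qquad \xi=\frac\mu R .
\]
Only two consequences of Proposition~\ref{prop:gap} are needed.

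\begin{lemma}\label{lem:consequences}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
 \item If $y>0$ and $Q<(1-\mu)^k$, then $\delta\le\xi+o(1)$.
 \item If $\xi\le c+o(1)$ for a constant $c<1$, then $Q\ge\exp\bigl(-1/(1-c^2)\bigr)-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k\mu\le1$, we have $a\le R/k$. Taking $\eps=k^{-1/5}$ in \eqref{eq:gap} gives $\kappa=\xi+o(1)$. In (1) we obtain $\mu(1-ky-\kappa y)\le\mu-y$, which says that $\delta\le\kappa$. In (2), the bound $y\le\xi R$ gives $k(1-Q^{1/k})\le1/(1-\kappa\xi)$.
\end{proof}

Laws very close to that of the cover require a separate, direct argument.

\begin{lemma}\label{lem:local}
If $ky\to0$, then $Q\ge(1-\mu)^k$ for all large $k$.
\end{lemma}

\begin{proof}
By truncation we may assume $X\le1$. Let $q=\P(X<\frac12)$ and $\lambda=k(1-q)\le2$. Take independent variables $Y_1,\dots,Y_k$ distributed as $X$ given $X<\frac12$, and $U$ distributed as $1-X$ given $X\ge\frac12$. (Put $U=0$ if $q=1$.) Write $T=\sum_iY_i$, $T'=T-Y_k$, $t=\E T$ and $z=\lambda\E U/q-t$. Then
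\begin{equation}\label{eq:local}
 Q=q^k\,\P(T<1)+q^{k-1}\lambda\,\P(T'<U),\qquad 1-\mu=q(1+z/k).
\end{equation}
By Markov's inequality, $\P(\frac12\le S_k<1)\le2kyQ=o(Q)$. Hence $\lambda\P(T'<U)=o(1)$. Also
\[
 kyQ\ge qt\,\P(S_{k-1}<\tfrac12)\ge(1-o(1))tQ,
\]
so $t=o(1)$. Put
\[
 J=\lambda\E(U-T')_+,\qquad D=\lambda\E(T'-U)_++t(1-\lambda)_+ .
\]
Since $U\le\frac12$, we have $2J\le\lambda\P(T'<U)$. Thus $\lambda\E U\le J+\lambda t=o(1)$, and $z=o(1)$.

We claim that $\P(T'>\frac12)=O(D)$. For $\lambda\ge\frac12$ this follows from $\P(U\le\frac14)=1-o(1)$. For $\lambda<\frac12$ it follows from $\P(T'>\frac12)\le2t$. Therefore
\[
 \P(T\ge1)\le k\,\E[Y_k;T\ge1]\le t\,\P(T'>\tfrac12)=o(D).
\]
Finally, $\lambda\E T'-qt=t(\lambda-1)$, so $qz=J-D+t(\lambda-1)_+$. The hypothesis $k\mu\le1$ says that $\lambda-1\le qz$. Hence $z=(1+o(1))(J-D)$, and \eqref{eq:local} gives
\[
 q^{-k}\bigl(Q-(1-\mu)^k\bigr)\ge1-o(D)+2J-e^z=(1-o(1))(J+D)\ge0 .\qedhere
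\]
\end{proof}

Step 3 of the next proof compares the mass lost inside the clique with the mass gained outside it. It is a probabilistic counterpart of the comparison used by Frankl~\cite{Frankl17} for almost perfect matchings.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that (A), (B) and (C) all fail for a sequence of laws with $k\to\infty$. Failure of (B) gives $k\mu\le1$. If $X\le1/k$ almost surely, then $\E[S_k;S_k\ge1]=\P(X=1/k)^k$, and (B) or (C) holds. So $\P(X>1/k)>0$.

\smallskip\noindent\emph{Step 1: we may assume $\P(X>0)\le k\mu$.}
The mean of $X^\circ=(X-u)_+/(1-ku)$ tends to infinity as $u\uparrow1/k$. Choose $u\in[0,1/k)$ to minimize it, and call the minimum $\mu^\circ\le\mu$. The right derivative at $u$ is nonnegative, which means that $\P(X^\circ>0)\le k\mu^\circ$.

Since $S_k\ge1$ implies $S_k^\circ\ge1$, statement (A) fails for $X^\circ$. So does (C), because $\P(X^\circ>1/k)>0$. Both $X_1^\circ/X_1$ and $\P(S_k\ge1\mid X_1)$ are nondecreasing in $X_1$. Chebyshev's association inequality for the size-biased law of $X_1$ gives
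\[
 \frac{\E[X_1^\circ;S_k\ge1]}{\mu^\circ}\ge\frac{\E[X_1;S_k\ge1]}{\mu}\ge(k\mu)^{k-1}\ge(k\mu^\circ)^{k-1}.
\]
Thus (B) also fails, and we replace $X$ by $X^\circ$.

\smallskip\noindent\emph{Step 2: the conditional gap is $O(1/k)$.}
We have $Q>0$, because $\mu\le1/k$ and $\P(X>1/k)>0$. By Lemma~\ref{lem:local}, $ky$ is bounded away from $0$. By Lemma~\ref{lem:consequences}(1),
\begin{equation}\label{eq:deltaxi}
 \delta\le\xi+o(1).
\end{equation}
Also $R\ge1-k\mu=\delta\mu$, so $\delta\xi\le1$. Pass to a subsequence on which $\delta\to d\in[0,1]$. The failures of (A) and (B) give
\[
 Q\le e^{-1}+o(1),\qquad kyQ\le k\mu-(k\mu)^k=1-e^{-d}+o(1).
\]
Suppose that $\xi\to0$ along a subsequence. Then $d=0$, and $Q\ge e^{-1}-o(1)$ by Lemma~\ref{lem:consequences}(2). This forces $ky\to0$, which is impossible. Hence $\xi$ is bounded away from $0$, and $ky=1-R\to1$. Consequently
\begin{equation}\label{eq:Qupper}
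 Q\le\min\{e^{-1},1-e^{-d}\}+o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: removing zeros.}
By Step 1, $X$ is distributed as $0$ with probability $1-k\mu$ and as a variable $Y\ge0$ otherwise, where $Y$ is nonconstant and $\E Y=1/k$. Let $T_j$ be the partial sums of independent copies of $Y$. Let $Q_0$, $R_0$ and $\xi_0=1/(kR_0)$ be the parameters of $T_k$, and put
\[
 H=Q_0R_0=\E(1-T_k)_+=\E(T_k-1)_+ .
\]
Conditioning on the first index $\tau$ with $T_\tau\ge1$, we get
\[
 kH\ge\E(k-\tau)_+=\sum_{j=1}^k\P(T_{k-j}\ge1).
\]
Since (B) fails,
\begin{align*}
 1&\le\sum_{j=0}^k\binom kj\Bigl(\frac\delta k\Bigr)^j\E[T_{k-j};T_{k-j}\ge1]\\
 &\le1-Q_0+H+\sum_{j=1}^k\frac{\delta^j}{j!}\bigl(\P(T_{k-j}\ge1)+H\bigr).
\end{align*}
For large $k$ we have $\delta\le2$, so $\delta^j/j!\le\delta$ for $j\ge1$. It follows that $Q_0\le(k\delta+e^\delta)H$, that is, $\xi_0\le\delta+o(1)$. As $\xi$ is bounded away from $0$, \eqref{eq:deltaxi} gives $R_0/R\ge\xi/\xi_0\ge1-o(1)$.

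Now $QR=\delta\mu+\E(S_k-1)_+\ge\delta\mu+(k\mu)^kQ_0R_0$. Divide by $R$ and apply Lemma~\ref{lem:consequences}(2) to $Y$. We obtain
\begin{equation}\label{eq:Qlower}
 Q\ge f(d)-o(1),\qquad f(d):=d^2+\exp\Bigl(-d-\frac1{1-d^2}\Bigr),\quad f(1):=1 .
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.}
For $d\le\frac12$ we use $e^{-4/3}>0.26$ and the tangent bound $e^{-d}\ge0.67(1.4-d)$. They give
\[
 f(d)+e^{-d}\ge d^2+0.8442(1.4-d)>1.003 .
\]
The second term of $f$ is decreasing. Hence $f>0.25+0.13$ on $[0.5,0.55]$, $f>0.30+0.11$ on $[0.55,0.61]$, and $f>0.37$ on $[0.61,1]$. All three bounds exceed $e^{-1}$. Thus \eqref{eq:Qlower} contradicts \eqref{eq:Qupper}.
\end{proof}

\section{From the dichotomy to spectrally extremal families}\label{sec:spectral}

From now on $k\ge3$ is fixed and $n\to\infty$. We assume that $1\le s\le n/k-1$ and $s/n\to\sigma\in[0,1/k]$. Every Perron vector $x$ of $\F$ satisfies
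\begin{equation}\label{eq:perron}
 \rho(\F)\,x_v^{k-1}=\sum_{v\in F\in\F}x_{F\setminus\{v\}}\qquad(v\in[n]).
\end{equation}

\subsection{The two candidates}

We have $\rho(\Kl)=\binom{k(s+1)-2}{k-1}$, so $(k-1)!\,\rho(\Kl)/n^{k-1}\to(k\sigma)^{k-1}$. For $\Cv$, spread half of $\sum_ix_i^k$ evenly over $[s]$ and half over its complement. This gives
\begin{equation}\label{eq:coverlower}
 \rho(\Cv)=\Omega\bigl(s^{1-1/k}n^{k-2+1/k}\bigr).
\end{equation}
For $\sigma>0$ put
\[
 \Phi_\sigma(u)=\frac{1-(1-u)^k}{u^k\sigma^{1-k}+(1-u)^k(1-\sigma)^{1-k}},
 \qquad \Lambda(\sigma)=\max_{0\le u\le1}\Phi_\sigma(u).
\]

\begin{lemma}\label{lem:radii}
If $\sigma>0$, then $(k-1)!\,\rho(\Cv)/n^{k-1}\to\Lambda(\sigma)$. For $0<t<1$, the difference $\Lambda(\sigma)-(\sigma/t)^{k-1}$ has the same sign as
\[
 1-(1-t)^{k-1}-\Bigl(\frac{(1-t)\sigma}{t(1-\sigma)}\Bigr)^{k-1}.
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the sums of the coordinates of $x$ on $[s]$ and off $[s]$. Then $(k-1)!\,P_{\Cv}(x)\le(A+B)^k-B^k$, while $A^ks^{1-k}+B^k(n-s)^{1-k}\le1$. Both bounds are asymptotically tight when $x$ is constant on the two parts. This proves the first assertion.

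The difference has the sign of $1-\min_u\bigl(t^{1-k}u^k+M(1-u)^k\bigr)$, where $M=1+\bigl(\sigma/(t(1-\sigma))\bigr)^{k-1}$. By H\"older's inequality the minimum equals $(t+M^{-1/(k-1)})^{1-k}$. So the sign is that of $1-(1-t)^{k-1}M$.
\end{proof}

Call a spectrally extremal family \emph{reduced} if it is shifted, is maximal under inclusion subject to $\nu\le s$, and has a Perron vector with $x_1\ge\dots\ge x_n$. As in~\cite{CLuZ}, we obtain such a family by shifting along a Perron vector.

\begin{lemma}\label{lem:reduce}
If every reduced family is $\Cv$ or $\Kl$, then every spectrally extremal family is isomorphic to $\Cv$ or $\Kl$.
\end{lemma}

\begin{proof}
Let $\F_0$ be extremal, and label the vertices so that a Perron vector $x$ is nonincreasing. Shifts do not increase the matching number~\cite{Frankl87}. Apply shifts and add admissible edges for as long as possible. No step decreases the value of the polynomial at $x$, so no step changes it. The final family $\F$ is therefore reduced, with Perron vector $x$.

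If $\F=\Kl$, then \eqref{eq:perron} shows that $x$ is positive exactly on $[k(s+1)-1]$. If $\F=\Cv$, it shows that $x>0$ and $x_s\ne x_{s+1}$. In both cases every edge of $\F$ has positive weight. Hence no edge was added, and every shift moved edges only between vertices of equal weight. Transpositions of such vertices preserve $\F$, so $\F_0=\F$.
\end{proof}

\subsection{Exactness near the candidates}

The next two lemmas are spectral versions of the local stability argument of \L uczak and Mieczkowska~\cite{LM}. In both, $\F$ is reduced, $\rho=\rho(\F)$, and $x$ is a nonincreasing Perron vector. By maximality, every non-edge is disjoint from some matching of size $s$.

\begin{lemma}\label{lem:cover}
Suppose that $\sigma=0$, or that $\sigma<1/k$ and $|\Cv\setminus\F|=o(n^k)$. Then $\F=\Cv$ for large $n$.
\end{lemma}

\begin{proof}
The vertices of degree $\binom{n-1}{k-1}$ form an initial segment $[\ell]$. Let $\F'$ consist of the edges avoiding $[\ell]$, and put $d=s-\ell$. Since $n\ge k(s+1)$, we have $d\ge0$ and $\nu(\F')\le d$. If $d=0$, then $\F=\Cv$, so assume $d\ge1$.

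The vertex $\ell+1$ lies in a non-edge, so it is avoided by a matching $M$ of size $s$. It therefore lies in at least $\binom{n-ks-1}{k-1}$ non-edges. By shiftedness, so does each of $\ell+1,\dots,s$. Under either hypothesis it follows that $d=o(n)$.

At least $d$ edges of $M$ belong to $\F'$, and the union of $d$ of them meets every edge of $\F'$. So the degree of $\ell+1$ in $\F'$ is at most $D=kdn^{k-2}$. This vertex has maximum degree in $\F'$, whence $|\F'|\le kdD=o(dn^{k-1})$. By \eqref{eq:coverlower}, $D/\rho=O((d/n)^{1/k})=o(1)$.

The edges meeting $[\ell]$ contribute at least as much to \eqref{eq:perron} at $v=n$ as at $v=\ell+1$. Thus $(\rho-D)x_{\ell+1}^{k-1}\le\rho x_n^{k-1}$, and so $x_{\ell+1}\le2x_n$. Moreover $x_n>0$. Otherwise $x$ would be supported in $[\ell]$, on at least $k$ vertices, contrary to \eqref{eq:perron} at $v=n$. Now
\[
 P_{\Cv}(x)-P_\F(x)\ge k\Bigl(d\binom{n-s}{k-1}-2^k|\F'|\Bigr)x_n^k>0,
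\]
which contradicts extremality.
\end{proof}

\begin{lemma}\label{lem:clique}
Suppose that $\sigma>0$ and $|\Kl\setminus\F|=o(n^k)$. Then $\F=\Kl$ for large $n$.
\end{lemma}

\begin{proof}
Let $u$ be the largest integer with $\binom{[u]}k\subseteq\F$, and put $d=k(s+1)-1-u\ge0$. By shiftedness, $G=\{u-k+2,\dots,u+1\}$ is a non-edge, and so is every $k$-set avoiding $[u]$. Hence $d=o(n)$.

Call an edge \emph{outer} if it is not contained in $[u]$. There are no $d+1$ disjoint outer edges, since they would leave at least $k(s-d)$ vertices of $[u]$ uncovered. In particular, $d=0$ gives $\F=\Kl$. Assume $d\ge1$.

Take a matching of size $s$ avoiding $G$. Suppose it has $j\le d$ outer edges, with union $U$. Then $|[u]\setminus U|\ge k(s-j)+k-1$. Let $A$ consist of the first $k-1$ elements of $[u]\setminus U$. If $A\cup\{u+1\}$ were an edge, we could add the $j$ outer edges and $s-j$ edges inside $[u]$ to get a matching of size $s+1$. So it is a non-edge. By shiftedness, every outer edge meets $[2kd]$.

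Thus there are $O(dn^{k-1})$ outer edges, and the vertex $u+1$ has degree $o(n^{k-1})$. Since $\rho=\Omega(n^{k-1})$ and $\sum_ix_i\le n^{1-1/k}$, equation \eqref{eq:perron} gives $x_1=O(n^{-1/k})$ and then $x_{u+1}=o(n^{-1/k})$. Therefore
\[
 \rho\le\binom{u-1}{k-1}+o(dn^{k-2})<\binom{u+d-1}{k-1}=\rho(\Kl),
\]
a contradiction.
\end{proof}

\subsection{The Perron-weighted fractional cover}

Fractional covers are used for the counting problem in~\cite{AFHRRS,CLiuZ}. For shifted families they are easy to construct.

\begin{lemma}\label{lem:fractional}
If $\F$ is shifted and $\nu(\F)\le s$, then there is a nonincreasing function $\omega:[n]\to[0,1]$ such that $\sum_v\omega(v)=s+o(n)$ and $\sum_{v\in F}\omega(v)\ge1$ for all $F\in\F$.
\end{lemma}

\begin{proof}
Let $T=\lfloor n^{1/(k+1)}\rfloor$. Cut $[n]$ into consecutive intervals $I_1,\dots,I_T$ of length $L=\lfloor n/T\rfloor$, followed by fewer than $T$ leftover vertices. Call a $k$-multiset on $[T]$ \emph{full} if $\F$ contains every $k$-set meeting the intervals with these multiplicities.

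Consider a fractional matching of the full multisets, with loads counted with multiplicity. If its size is $\nu^*$, then multiplying by $L$ and rounding down gives a matching in $\F$ of size at least $L\nu^*-T^k$. By duality, the full multisets have a fractional cover $z:[T]\to[0,1]$ with $L\sum_jz_j\le s+T^k$.

Put $\omega=z_{j-1}$ on $I_j$ for $j\ge2$, and $\omega=1$ elsewhere. If an edge lies in $I_2\cup\dots\cup I_T$, then lowering its interval indices by one gives a full multiset, by shiftedness. So $\omega$ covers $\F$, and its sum is at most $s+o(n)$. Increase $\omega$ if necessary. Finally, sorting $\omega$ into nonincreasing order preserves the cover property, again by shiftedness.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $\sigma>0$, and let $\F$ be reduced. After passing to a subsequence, there is a random variable $X\in[0,1]$ with mean $\mu>0$ such that:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
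 \item $\mu\le\sigma\Lambda(\sigma)^{-1/(k-1)}$;
 \item statement \textup{(B)} of Theorem~\ref{thm:dichotomy} fails for $X$;
 \item if \textup{(A)} holds for $X$, then $\F=\Cv$ for large $n$;
 \item if \textup{(C)} holds for $X$, then $\F=\Kl$ for large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $(k-1)!\,\rho(\F)/n^{k-1}\to V$. By extremality,
\begin{equation}\label{eq:V}
 V\ge\max\{\Lambda(\sigma),(k\sigma)^{k-1}\}.
\end{equation}
By \eqref{eq:perron}, the numbers $n^{1/k}x_v$ are bounded. Take $\omega$ from Lemma~\ref{lem:fractional}, and let $v$ be a uniformly random vertex. Along a subsequence, $(\omega(v),n^{1/k}x_v)$ converges in law to a bounded pair $(W,f)$ with $\E W=\sigma$ and $\E f^k=1$. Put $Z=\E f\in(0,1]$. Let $X$ have the law of $W$ under the probability measure with density $f/Z$, so that $Z\mu=\E[Wf]$.

Multiply \eqref{eq:perron} by $x_v$, or by $\omega(v)x_v$, and sum over $v$. Every edge has $\omega$-weight at least $1$, and this is a closed condition. The portmanteau theorem therefore gives
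\begin{equation}\label{eq:limit}
 V\le Z^k\,\P(S_k\ge1),\qquad kV\,\E[Wf^k]\le Z^k\,\E[S_k;S_k\ge1].
\end{equation}
In particular $\mu>0$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
 (Z\mu)^k\le\sigma^{k-1}\E[Wf^k],\qquad
 (Z(1-\mu))^k\le(1-\sigma)^{k-1}\E[(1-W)f^k].
\end{equation}

Equation \eqref{eq:perron} also gives $Vf^{k-1}\le Z^{k-1}$ almost surely, which implies (1). Statement (2) follows from
\begin{equation}\label{eq:cliquechain}
 \E[S_k;S_k\ge1]\ge kV\mu^k\sigma^{1-k}\ge(k\mu)^k .
\end{equation}

Suppose that (A) holds. Then \eqref{eq:V}--\eqref{eq:holder} and $\E f^k=1$ give
\[
 V\le Z^k\P(S_k\ge1)\le Z^k\bigl(1-(1-\mu)^k\bigr)\le\Phi_\sigma(\mu)\le\Lambda(\sigma)\le V .
\]
So both inequalities in \eqref{eq:holder} are equalities. Hence $f$ equals a constant $f_1>0$ on $\{W>0\}$, and a constant $f_0$ on $\{W<1\}$. If $\P(0<W<1)>0$, then $f$ is constant and $\mu=\sigma$. This is impossible, because $\Phi_\sigma'(\sigma)>0$. Thus $W\in\{0,1\}$. Since $\Phi_\sigma(1)=\sigma^{k-1}<V$, we have $\mu<1$. It follows that $f_0>0$ and $V<1$, and so $\sigma<1/k$.

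Suppose instead that (C) holds. Then \eqref{eq:cliquechain} is tight, so $f$ equals a constant $f_1>0$ on $\{W>0\}$. Hence $W\in\{0,1/k\}$. As $k\sigma f_1^k\le1$, we get
\[
 Z^k\P(S_k\ge1)=(k\sigma f_1)^k\le(k\sigma)^{k-1}\le V .
\]

Let $\mathcal G=\Cv$ in the first case and $\mathcal G=\Kl$ in the second. In both cases $V=Z^k\P(S_k\ge1)$. Because $\omega$ is monotone, it agrees up to $o(1)$ with $\mathbf1_{[s]}$, respectively $\frac1k\mathbf1_{[ks]}$, at all but $o(n)$ vertices. Consequently $|\F\setminus\mathcal G|=o(n^k)$, and
\[
 (k-1)!\,P_{\mathcal G}(x)/n^{k-1}\to Z^k\P(S_k\ge1)=V .
\]
Hence $P_{\mathcal G\setminus\F}(x)=o(n^{k-1})$. All but $o(n^k)$ members of $\mathcal G$ have weight $\Omega(1/n)$, so $|\mathcal G\setminus\F|=o(n^k)$. Lemmas~\ref{lem:cover} and~\ref{lem:clique} now give (3) and (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k_0$ from Theorem~\ref{thm:dichotomy}, and suppose that the statement fails for some $k\ge k_0$ and arbitrarily large $n$. By Lemma~\ref{lem:reduce}, there is a sequence of reduced families different from $\Cv$ and $\Kl$. We may assume that $s/n\to\sigma$. Lemma~\ref{lem:cover} excludes $\sigma=0$. For $\sigma>0$, the variable $X$ of Proposition~\ref{prop:limit} satisfies none of (A), (B) and (C). This contradicts Theorem~\ref{thm:dichotomy}.
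\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Theorem~\ref{thm:main}, it suffices to compare the two radii along sequences with $s/n\to\sigma\ne1/\gamma_k$. If $\sigma=0$, then $\rho(\Kl)=O(s^{k-1})=o(\rho(\Cv))$ by \eqref{eq:coverlower}. If $\sigma>0$, then Lemma~\ref{lem:radii} with $t=1/k$ shows that $\Lambda(\sigma)-(k\sigma)^{k-1}$ has the sign of $1/\sigma-\gamma_k$.
\end{proof}

\section{The case of arbitrary $k\ge3$}\label{sec:allk}

The lemmas and the proposition of Section~\ref{sec:spectral} hold for every $k\ge3$. Away from the transition, two known results can replace Theorem~\ref{thm:dichotomy}.
\begin{itemize}[leftmargin=1.6em]
 \item Chi, Sun and Wang~\cite{CSW}: if $k\ge3$, $s\ge s_0(k)$, $n\ge k(s+1)$ and $\nu(\F)\le s$, then $|\F|\le\max\{|\Cv|,|\Kl|\}$.
 \item Bai and Lu~\cite{BaiLu}: if $|\F|\le\binom mk$ for an integer $m\ge k$, then $\rho(\F)\le\binom{m-1}{k-1}$. Equality holds only for a complete $k$-graph on $m$ vertices together with isolated vertices.
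\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
We use the bounds
\[
 \frac{2(v-u)}{u+v}\le\log\frac vu\le\frac{v-u}{\sqrt{uv}}\qquad(0<u<v).
\]
The function $\chi(u)=(ku)^k+(1-u)^k$ is convex on $[0,1]$, and $\chi(0)=1$. For $k\ge3$,
\[
 \chi\Bigl(\frac1{k+1/2}\Bigr)\le\Bigl(\frac67\Bigr)^3+e^{-1}<1,
 \qquad
 \chi\Bigl(\frac1{k+2/5}\Bigr)\ge e^{-0.4}+e^{-1.06}>1 .
\]

If $n\le(k+\frac25)s$ and $n$ is large, the second estimate gives $|\Kl|>|\Cv|$. The two quoted results then show that $\Kl$ is the unique spectrally extremal family.

Now let $n\ge(k+\frac85)s$. By Lemmas~\ref{lem:reduce} and~\ref{lem:cover}, it suffices to show that the variable $X$ of Proposition~\ref{prop:limit} satisfies (A) whenever $0<\sigma\le1/(k+\frac85)$. For $t=1/(k+\frac12)$,
\[
 (1-t)^{k-1}+\Bigl(\frac{(1-t)\sigma}{t(1-\sigma)}\Bigr)^{k-1}
 \le\Bigl(\frac{k-1/2}{k+1/2}\Bigr)^{k-1}+\Bigl(\frac{k-1/2}{k+3/5}\Bigr)^{k-1}
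 \le e^{-2/3}+e^{-44/61}<1 .
\]
Lemma~\ref{lem:radii} and Proposition~\ref{prop:limit}(1) give $\mu\le t$. Hence $\chi(\mu)\le1$.

It remains to apply \eqref{eq:LMS}, which we derive from the first quoted result. Give $m$ vertices the quantiles of $X$ at levels $1/m,2/m,\dots,1$ as weights. The $k$-sets of weight at least $1$ have density at least $\P(S_k\ge1)-o(1)$, and their matching number is at most $\mu m+1$. Letting $m\to\infty$ gives \eqref{eq:LMS}. Since $\chi(\mu)\le1$, this is (A).
\end{proof}

\section{The spectral Erd\H{o}s matching conjecture}\label{sec:conj}

Two restrictions remain. The ground set must be large in terms of $k$, and for $3\le k<k_0$ the window $(k+\frac25)s<n<(k+\frac85)s$ is not covered. We expect that neither is necessary.

\begin{conjecture}
Let $k\ge2$, $s\ge1$ and $n\ge k(s+1)$. Every $\F\subseteq\binom{[n]}k$ with $\nu(\F)\le s$ satisfies $\rho(\F)\le\max\{\rho(\Cv),\rho(\Kl)\}$.
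\end{conjecture}

By Section~\ref{sec:spectral}, the conclusion of Theorem~\ref{thm:main} holds for every $k\ge3$ for which the dichotomy of Theorem~\ref{thm:dichotomy} is valid. We believe that it is valid for all $k\ge4$. It is false for $k=3$. Indeed, if $X=\frac12$ with probability $\frac8{13}$ and $X=0$ otherwise, then
\[
 \E[S_3;S_3\ge1]=(3\mu)^3,\qquad
 \P(S_3\ge1)=\frac{1472}{2197}>\frac{1468}{2197}=1-(1-\mu)^3 .
\]
So closing the window for $3$-graphs will need a modified argument.

\begin{thebibliography}{99}\small

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{BaiLu} S. Bai and L. Lu, A bound on the spectral radius of hypergraphs with $e$ edges, \emph{Linear Algebra Appl.} 549 (2018), 203--218.

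\bibitem{CLiuZ} M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H{o}s Matching Conjecture, arXiv:2608.19118.

\bibitem{CLuZ} M. Cao, M. Lu and H. Zhang, A sharp spectral Erd\H{o}s--Ko--Rado theorem for uniform hypergraphs, arXiv:2608.24440.

\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

\bibitem{CD} J. Cooper and A. Dutle, Spectra of uniform hypergraphs, \emph{Linear Algebra Appl.} 436 (2012), 3268--3292.

\bibitem{Erdos} P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{FYZ} L. Feng, G. Yu and X.-D. Zhang, Spectral radius of graphs with given matching number, \emph{Linear Algebra Appl.} 422 (2007), 133--138.

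\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{Frankl87} P. Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, 81--110.

\bibitem{Frankl17} P. Frankl, Proof of the Erd\H{o}s matching conjecture in a new range, \emph{Israel J. Math.} 222 (2017), 421--430.

\bibitem{FK} P. Frankl and A. Kupavskii, The Erd\H{o}s Matching Conjecture and concentration inequalities, \emph{J. Combin. Theory Ser. B} 157 (2022), 366--400.

\bibitem{HanNie} Y. Han and Z. Nie, A sharp refinement of Samuels' inequality via cap moves, arXiv:2608.22816.

\bibitem{KLYZ} L. Kang, Y. Lu, X. Yuan and J. Zhou, A spectral confirmation of the Erd\H{o}s Matching Conjecture, arXiv:2607.07392.

\bibitem{KLM} P. Keevash, J. Lenz and D. Mubayi, Spectral extremal problems for hypergraphs, \emph{SIAM J. Discrete Math.} 28 (2014), 1838--1854.

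\bibitem{Ling} Z. Ling, On Samuels' conjecture, arXiv:2608.18392.

\bibitem{LM} T. \L uczak and K. Mieczkowska, On Erd\H{o}s' extremal problem on matchings in hypergraphs, \emph{J. Combin. Theory Ser. A} 124 (2014), 178--194.

\bibitem{LMS} T. \L uczak, K. Mieczkowska and M. \v{S}ileikis, On maximal tail probability of sums of nonnegative, independent and identically distributed random variables, \emph{Statist. Probab. Lett.} 129 (2017), 12--16.

\bibitem{XF} Y. Xu and Y.-Z. Fan, Tensor spectral stability for uniform hypergraphs with bounded matching number, arXiv:2607.23560.

\end{thebibliography}

\end{document}
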